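\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cR}{\mathscr R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\mr}{MR}

\title[Non-symmetric contraction semigroups]{Functional calculus and maximal regularity of optimal order for non-symmetric contraction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
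We consider semigroups that are contractive on $L^1$ and $L^\infty$ and that are contractive on $L^2$ in a sector of angle $\theta$. Neither symmetry nor locality is assumed. Let $p^*=\max(p,\frac p{p-1})$. For real semigroups we prove contractivity on $L^p$ in a sector of angle comparable to $\theta/\sqrt{p^*}$, together with a bounded $H^\infty$-calculus of the complementary angle. Interpolation only gives $\theta/p^*$. We also bound the maximal regularity constant by a multiple of $p^*/\theta$. Both results have the optimal order in $p$ and $\theta$. On the other hand, the exact angle known for non-symmetric elliptic and Ornstein--Uhlenbeck operators fails for general Markov semigroups. The proofs rely on test functions with a multiplied phase and on a heat flow argument that uses the sector condition only in integrated form.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with $L^p$-estimates that hold uniformly for all non-symmetric contraction semigroups subject to a sector condition. The class contains the semigroups of non-symmetric Dirichlet forms with the strong sector condition. Typical examples are diffusions with divergence-free drift, non-reversible Markov chains, and jump processes.

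\subsection{The setting}

Let $(X,\mu)$ be a $\sigma$-finite measure space. We write $L^p=L^p(X,\mu;\C)$ and $\langle f,g\rangle=\int f\bar g\,d\mu$.

\begin{assumption}\label{ass}
The operator $-L$ generates a $C_0$-semigroup $T$ on $L^2$, and:
\begin{enumerate}
\item[(i)] $\|T(t)f\|_r\le\|f\|_r$ for $r\in\{1,\infty\}$, $t\ge0$ and $f\in L^2\cap L^r$.
\item[(ii)] For some $\theta\in(0,\pi/2]$ and $K:=\cot\theta$ we have the \textbf{sector condition}
\[
|\im\langle Lf,f\rangle|\le K\re\langle Lf,f\rangle\qquad(f\in\dom L).
\]
\end{enumerate}
\end{assumption}

This assumption is in force throughout. We call $T$ \textbf{real} if it preserves real-valued functions and \textbf{sub-Markovian} if it preserves positivity. For $1<p<\infty$ let $-L_p$ be the generator on $L^p$. We study two quantities. The first is the largest angle $\theta_p=\theta_p(L)\le\pi/2$ such that $T$ extends to an analytic contraction semigroup on $L^p$ in the sector $|\arg z|<\theta_p$. The second is the maximal regularity constant $\mr_p(L)$, that is, the best constant in
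\[
\|Lu\|_{L^p(0,\infty;L^p)}\le \mr_p(L)\,\|f\|_{L^p(0,\infty;L^p)},\qquad u(t)=\int_0^tT(t-s)f(s)\,ds .
\]
It is finite by Lamberton's theorem \cite{Lam}.

\subsection{The problem}

For symmetric semigroups ($\theta=\pi/2$) both quantities are well understood. The optimal universal bound $\theta_p\ge\arccos|1-2/p|$ goes back to Liskevich--Perelmuter \cite{LP}, see also \cite{HKV}. Carbonaro--Dragi\v{c}evi\'c \cite{CD17} proved that $L_p$ has a bounded $H^\infty$-calculus of the complementary angle. Recently, Egert--Giesselmann--Hoffmann \cite{EGH} showed that $\mr_p(L)\le p^*+1$ for real symmetric semigroups.

Without symmetry, sharp angles are known for differential operators. Chill--Fa\v{s}angov\'a--Metafune--Pallara \cite{CFMP05,CFMP06} proved $\theta_p\ge\vartheta_p$, where
\begin{equation}\label{eq:CFMP}
\sin\vartheta_p=\frac{2\sqrt{p-1}}p\,\sin\theta,\qquad\text{equivalently}\qquad
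\cot\vartheta_p=\frac{\sqrt{(p-2)^2+p^2K^2}}{2\sqrt{p-1}},
\end{equation}
for Ornstein--Uhlenbeck operators and for real divergence form operators whose coefficient matrix satisfies the sector condition \emph{pointwise}. The corresponding $H^\infty$-calculus for Ornstein--Uhlenbeck operators is due to Carbonaro--Dragi\v{c}evi\'c \cite{CD19}. These proofs use the chain rule and the coefficient matrix.

Under Assumption~\ref{ass} alone, the best angle that we are aware of is the one given by interpolation,
\begin{equation}\label{eq:Stein}
\theta_p\ge 2\theta/p^*,
\end{equation}
and likewise for the functional calculus, see \cite{CD19,EGH}. Accordingly, for real semigroups \cite{EGH} gives $\mr_p(L)\le1+(p^*)^2/(2\theta)$ in general, and a bound of order $(p^*)^{3/2}$ for divergence form operators. The problem is to decide whether these losses are caused by the lack of symmetry or by the method, and whether \eqref{eq:CFMP} is the universal angle for non-symmetric sub-Markovian semigroups.

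\subsection{Main results}

Our first result recovers the order of \eqref{eq:CFMP} for all real semigroups.

\begin{theorem}\label{thm:angle}
Let $T$ be real and $1<p<\infty$. Then
\[
\theta_p\ge\alpha_p:=\arcsin\Big(\frac{\sin\theta}{3\sqrt{p^*}}\Big),
\]
and $L_p$ has a bounded $H^\infty$-calculus of angle $\pi/2-\alpha_p$.
\end{theorem}

The second one does not require $T$ to be real.

\begin{theorem}\label{thm:MR}
There is an absolute constant $C$ such that
\[
\mr_p(L)\le C\,\frac{p^*}{\sin\theta}\qquad(1<p<\infty).
\]
For every $\theta$ there is a sub-Markovian example with $\mr_p(L)\ge\frac{p^*-1}{2\sin\theta}$ for all $p$.
\end{theorem}

The functional calculus and the maximal regularity bound come from the following \textbf{bilinear embeddings}. We write $q$ for the H\"older conjugate of $p$ and $J_p(z):=|z|^{p-2}z$.

\begin{theorem}\label{thm:BE}
There is an absolute constant $C$ such that the following hold.
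\begin{enumerate}
\item[(i)] If $2\le p<\infty$, then
\[
\int_0^\infty\big|\big\langle LT(t)f,J_p(T(t)v)\big\rangle\big|\,dt\le\frac C{\sin\theta}\|f\|_p\|v\|_p^{p-1}\qquad(f,v\in L^p).
\]
\item[(ii)] If $1<p<\infty$ and $|\varphi|<\min(\theta,\theta_p)$, then
\[
\int_0^\infty\big|\big\langle LT(te^{i\varphi})f,g\big\rangle\big|\,dt\le C_\varphi\|f\|_p\|g\|_q\qquad(f\in L^p,\ g\in L^q),
\]
where $C_\varphi$ depends only on $p,\theta,\theta_p,\varphi$, and $C_0\le Cp^*/\sin^2\theta$.
\end{enumerate}
\end{theorem}

Finally, let $\Theta_p(\theta)$ be the infimum of $\theta_p(L)$ over all sub-Markovian semigroups that satisfy Assumption~\ref{ass} with the given $\theta$.

\begin{theorem}\label{thm:opt}
Let $0<\theta<\pi/2$ and $p\in(1,\infty)\setminus\{2\}$.
\begin{enumerate}
\item[(i)] We have $\alpha_p\le\Theta_p(\theta)<\vartheta_p$. In particular, \eqref{eq:CFMP} is not the universal angle, and
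\[
\frac{\sin\theta}{3\sqrt{p^*}}\le\sin\Theta_p(\theta)<\frac{2\sin\theta}{\sqrt{p^*}}.
\]
\item[(ii)] All operators $L_p$ in this sub-Markovian class have a bounded $H^\infty$-calculus of angle $\pi/2-\Theta_p(\theta)$, and no smaller closed sector contains all of their spectra.
\item[(iii)] There is a non-real semigroup satisfying Assumption~\ref{ass} with $\tan\theta_p\le4\tan\theta/p^*$.
\end{enumerate}
\end{theorem}

Thus, the order $1/p^*$ in \eqref{eq:Stein} is correct for complex semigroups but not for real ones. We determine $\sin\Theta_p(\theta)$ up to a factor $6$ and do not obtain a closed formula for it. No attempt has been made to optimize absolute constants.

\subsection{Strategy of the proofs}

The usual way to exploit the sector condition in $L^p$ is to test it with $|f|^{p/2}\operatorname{sgn}f$. We test it with $|f|^{p/2}(\operatorname{sgn}f)^k$, where $k$ is an odd integer of size $\sqrt p$. This gives the modulus and the phase of $f$ the same relative weights as in the $L^p$-dissipation. It is the only step in which $T$ has to be real.

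For Theorem~\ref{thm:BE} we use the heat flow method of Carbonaro--Dragi\v{c}evi\'c \cite{CD17,CD19} with a variant of the Nazarov--Treil Bellman function \cite{NT}. There is no coefficient matrix for which a generalized convexity could be checked. Instead, we expand to first order and write the first-order terms as values of the form at Lipschitz functions of a few auxiliary variables. The sector condition controls such terms. The reduction to finitely many points follows the symmetric case in \cite{Haase,HKV}. The idea of deducing maximal regularity from an estimate as in Theorem~\ref{thm:BE}~(i) is due to \cite{EGH}.

\subsection{Notation}

The letter $C$, the numbered constants $C_1,C_2,\dots$ and, in Section~\ref{sec:BE}, the symbol $O(\cdot)$ refer to positive absolute constants. We put $\kappa:=1+K\le\sqrt2/\sin\theta$ and $M_r(z):=|z|^{r/2-1}z$. All homogeneous functions are set to $0$ at the origin. By a bounded $H^\infty$-calculus of angle $\omega$ we mean that $\|\psi(L_p)\|\le C_\nu\|\psi\|_\infty$ for every $\nu\in(\omega,\pi)$ and all holomorphic $\psi$ on $\{|\arg z|<\nu\}$ with polynomial decay at $0$ and $\infty$.

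By the Lumer--Phillips theorem, $\cot\theta_p$ is the best constant in
\begin{equation}\label{eq:LP}
|\im\langle Lf,J_pf\rangle|\le\cot(\theta_p)\re\langle Lf,J_pf\rangle\qquad(f\in\dom L_p).
\end{equation}
The adjoint semigroup also satisfies Assumption~\ref{ass}. We have $\theta_p(L)=\theta_q(L^*)$ and $\mr_p(L)=\mr_q(L^*)$, see \cite[Prop.~17.2.32]{HNVW} for the latter. Hence it suffices to prove all results for $p\ge2$, \emph{which we assume from now on}. We set
\[
\gamma:=1-2/p\in[0,1).
\]

\section{Two-point representation of the form}\label{sec:form}

Fix $n\in\mathbb N$ and put
\[
S:=n(n+L)^{-1},\qquad\fa(f,g):=\langle f-Sf,g\rangle,\qquad\fa^*(g,f):=\overline{\fa(f,g)} .
\]
The operator $S$ is contractive for all $L^r$-norms, and it is real or positive if $T$ is. With $u=Sf$ we have $n\fa(f,f)=\langle Lu,u\rangle+\|Lu\|_2^2/n$. Therefore $\fa$ satisfies the sector condition, and by \cite[Prop.~1.8]{Ouh}
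\begin{equation}\label{eq:sector}
|\im\fa(f,f)|\le K\re\fa(f,f),\qquad|\fa(f,g)|^2\le\kappa^2\re\fa(f,f)\re\fa(g,g).
\end{equation}

Let $G$ be the unit circle. If $T$ is real, we may take $G=\{\pm1\}$ instead, and if $T$ is sub-Markovian, we may take $G=\{1\}$. A function $\Phi\colon\C^m\to\C$ with $\Phi(0)=0$ is \textbf{equivariant} if $\Phi(\lambda x)=\lambda\Phi(x)$ for all $\lambda\in G$, and \textbf{invariant} if $\Phi(\lambda x)=\Phi(x)$ for all $\lambda\in G$. On pairs $(x,y)\in\C^m\times\C^m$ we abbreviate
\[
\Phi=\Phi(x),\qquad\Phi'=\Phi(y),\qquad\delta\Phi=\Phi-\Phi' .
\]

\begin{lemma}\label{lem:rep}
Let $F\colon X\to\C^m$ be an integrable simple function. There is a finitely supported positive measure $\pi$ on $\C^m\times\C^m$ such that
\[
\fa(\Phi(F),\Psi(F))=\int\delta\Phi\,\overline\Psi\,d\pi\qquad\text{and}\qquad\int\delta h\,d\pi=0
\]
for all equivariant $\Phi,\Psi$ and all invariant $h$. Moreover,
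\begin{equation}\label{eq:energy}
\re\fa(\Phi(F),\Phi(F))=\frac12\int|\delta\Phi|^2\,d\pi,
\end{equation}
and $\fa^*$ is represented in the same way by the image of $\pi$ under $(x,y)\mapsto(y,x)$.
\end{lemma}

\begin{proof}
Write $F=\sum_ix_i\mathbf 1_{X_i}$ with disjoint sets of finite measure $\mu_i$. Write $\langle S\mathbf 1_{X_j},\mathbf 1_{X_i}\rangle=\lambda_{ij}s_{ij}$ with $s_{ij}\ge0$ and $\lambda_{ij}\in G$. Contractivity in $L^\infty$ and $L^1$ gives $\sum_js_{ij}\le\mu_i$ and $\sum_is_{ij}\le\mu_j$. Let $\pi$ be the sum of the point masses
\[
s_{ij}\ \text{ at }(x_i,\lambda_{ij}x_j),\qquad
\mu_i-\sum_js_{ij}\ \text{ at }(x_i,0),\qquad
\mu_j-\sum_is_{ij}\ \text{ at }(0,x_j).
\]
Both sides of the first identity equal $\sum_i\mu_i\Phi(x_i)\overline{\Psi(x_i)}-\sum_{i,j}\lambda_{ij}s_{ij}\Phi(x_j)\overline{\Psi(x_i)}$. Both $\int h\,d\pi$ and $\int h'\,d\pi$ equal $\sum_i\mu_ih(x_i)$. The remaining claims follow by integrating
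\[
2\re(\delta\Phi\,\overline\Phi)=\delta(|\Phi|^2)+|\delta\Phi|^2\qquad\text{and}\qquad
\delta\Phi\,\overline\Psi=\Phi'\,\overline{(\Psi'-\Psi)}+\delta(\Phi\overline\Psi).\qedhere
\]
\end{proof}

For $1<r<\infty$ and $x,y\in\C$ let
\[
B_r(x,y):=\tfrac1r\big(|y|^r-|x|^r\big)+\re\big((x-y)\overline{J_rx}\big).
\]
This is non-negative by convexity. Lemma~\ref{lem:rep} shows that
\begin{equation}\label{eq:Bregman}
\re\fa\big(\Phi(F),J_r\Phi(F)\big)=\int B_r(\Phi,\Phi')\,d\pi .
\end{equation}

\begin{remark}\label{rem:limit}
We shall prove inequalities between expressions $\fa(f,\Phi)$ and $\fa^*(g,\Psi)$ for simple functions. In each case $\Phi\in L^q$ and $\Psi\in L^p$ depend continuously on the data in $L^p$ and $L^q$, so the inequalities extend by density. They are homogeneous of degree one in $\fa$, with constants independent of $n$. Since $n(f-Sf)\to Lf$ in $L^p$ for $f\in\dom L_p$, and similarly for $L^*$ in $L^q$, they then hold with $\langle Lf,\Phi\rangle$ and $\langle L^*g,\Psi\rangle$ on the respective domains.
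\end{remark}

\section{$L^p$-contractivity on a sector}\label{sec:angle}

For odd $k\ge1$ define $\Psi_k(z):=|z|^{p/2}(z/|z|)^k$. Note that $\Psi_1=M_p$.

\begin{lemma}\label{lem:two}
For all $x,y\in\C$ and odd $k\ge1$ we have
\begin{enumerate}
\item[(i)] $\frac12|\delta\Psi_k|^2\le(\frac p2+k^2)B_p(x,y)$,
\item[(ii)] $\big|\im\big((x-y)\overline{J_px}\big)-\frac1k\im\big(\delta\Psi_k\overline{\Psi_k}\big)\big|\le\big(k+\sqrt{p/2}\big)B_p(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, scaling and rotation we can assume $x=1$ and $y=re^{i\alpha}$. Put
\[
R:=r^{p/2},\qquad s:=|1-R|/\sqrt p,\qquad t:=\sqrt{r(1-\cos\alpha)} .
\]
Concavity gives $r\le1+\frac2p(R-1)$. Hence
\[
B_p(x,y)=\tfrac1p(R^2-1)+1-r+t^2\ge s^2+t^2 .
\]
Since $\min(1,R)\le\sqrt r$, we have
\[
|1-Re^{ik\alpha}|\le|1-R|+\min(1,R)\,k\,|1-e^{i\alpha}|\le\sqrt p\,s+\sqrt2\,kt,
\]
and (i) follows from the Cauchy--Schwarz inequality.

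For (ii) we write $k=2l+1$ and use $\sin k\alpha=\sin\alpha\sum_{|j|\le l}\cos2j\alpha$. Together with $\sin^2j\alpha\le2|j||\sin\frac\alpha2|$ this yields
\[
\Big|\sin\alpha-\frac{\sin k\alpha}k\Big|=\frac{2|\sin\alpha|}k\sum_{|j|\le l}\sin^2j\alpha\le\frac{8l(l+1)}k\sin^2\frac\alpha2\le k(1-\cos\alpha).
\]
Next, $|r-R|\le\sqrt r\,|1-R|$. Indeed, $0\le r-R\le r(1-R)$ if $r\le1$, and $0\le R-r\le R-1$ if $r\ge1$. So the left-hand side of (ii) is
\[
\Big|r\sin\alpha-\frac Rk\sin k\alpha\Big|\le kt^2+|r-R||\sin\alpha|\le kt^2+\sqrt{2p}\,st\le\big(k+\sqrt{p/2}\big)(s^2+t^2).\qedhere
\]
\end{proof}

Since $B_q(x,y)=B_p(J_qy,J_qx)$ and $M_p\circ J_q=M_q$, part (i) with $k=1$ gives the following inequality of Stroock--Varopoulos type:
\begin{equation}\label{eq:SV}
|M_rx-M_ry|^2\le2p\,B_r(x,y)\qquad(r\in\{p,q\}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:angle}, part 1]
Let $f$ be simple. As $T$ is real, we can use Lemma~\ref{lem:rep} with $F=f$ and $G=\{\pm1\}$. Then $\Psi_k$ is equivariant for odd $k$. We integrate Lemma~\ref{lem:two} and use \eqref{eq:sector}, \eqref{eq:energy} and \eqref{eq:Bregman}. With $b:=\sqrt{p/2}\ge1$ we obtain
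\begin{align*}
|\im\fa(f,J_pf)|&\le\frac Kk\re\fa(\Psi_kf,\Psi_kf)+(k+b)\re\fa(f,J_pf)\\
&\le\Big(K\Big(\frac{b^2}k+k\Big)+k+b\Big)\re\fa(f,J_pf).
\end{align*}
Choose $k\in\{1,3,9,\dots\}$ with $b/\sqrt3\le k\le\sqrt3\,b$. Then $b^2/k+k\le4b/\sqrt3\le2\sqrt p$ and $k+b\le2\sqrt p$. Remark~\ref{rem:limit} and \eqref{eq:LP} give
\[
\cot\theta_p\le2\sqrt p\,(1+K).
\]
Consequently, $\sin^{-2}\theta_p\le1+8p(1+K^2)\le9p\sin^{-2}\theta$, that is, $\theta_p\ge\alpha_p$.
\end{proof}

\section{Bilinear embedding}\label{sec:BE}

In this section we prove Theorem~\ref{thm:BE}. The semigroup need not be real, and $G$ is the unit circle.

\subsection{The Bellman function}

We define functions of $(\zeta,\eta)\in\C^2$ by
\begin{gather*}
Z:=M_p\zeta,\qquad Y:=M_q\eta,\qquad N:=(|Z|^2+|Y|^2)^{1/2},\\
U:=N^\gamma\zeta,\qquad V:=N^{-\gamma}\eta,\qquad u:=U/N,\qquad w:=V/N .
\end{gather*}
Here $N$ is invariant and the others are equivariant. Note that $V=Y(|Y|/N)^\gamma$ and $|u|,|w|\le1$. Our Bellman function is
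\[
Q(\zeta,\eta):=|U|^2=|\zeta|^2\big(|\zeta|^p+|\eta|^q\big)^\gamma,\qquad 0\le Q\le|\zeta|^p+|\eta|^q .
\]
We also use it in the variable $\xi=J_q\eta$, that is, $\widetilde Q(\zeta,\xi):=|\zeta|^2(|\zeta|^p+|\xi|^p)^\gamma$. Both functions are of class $C^1$. Their real gradients, written as complex numbers, are
\begin{equation}\label{eq:grad}
\begin{gathered}
\nabla_\zeta Q=\nabla_\zeta\widetilde Q=2N^\gamma U+\gamma p|u|^2J_p\zeta,\\
\nabla_\eta Q=\gamma q|u|^2J_q\eta,\qquad\nabla_\xi\widetilde Q=\gamma p|u|^2J_p\xi .
\end{gathered}
\end{equation}
The gradients in $\zeta$ and $\xi$ are bounded by $(2+p)N^{2/q}$, and the one in $\eta$ by $2N^{2/p}$. Hence the associated Nemytskii operators are continuous with values in $L^q$ and $L^p$, respectively. In particular, $\int Q(f,g)\,d\mu$ and $\int\widetilde Q(f,v)\,d\mu$ are $C^1$-functionals on $L^p\times L^q$ and $L^p\times L^p$.

\subsection{First-order expansions}

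On $\C^2\times\C^2$ we put
\[
\rho:=(|\delta Z|^2+|\delta Y|^2)^{1/2},\qquad\sigma:=|\delta U| .
\]

\begin{lemma}\label{lem:point}
The following hold pointwise.
\begin{enumerate}
\item[(i)] $|\delta N|\le\rho$, $|\delta V|\le3\rho$, $N|\delta u|\le\rho+\sigma$ and $N|\delta w|\le4\rho$.
\item[(ii)] $N\,|N^\gamma\delta\zeta-\delta U+\gamma u\,\delta N|\le2\rho(\rho+\sigma)$.
\item[(iii)] For $1<r<\infty$ and $x,y\in\C$ we have
\[
\big|\im\big((x-y)\overline{J_rx}\big)-\im\big(\delta M_r\overline{M_r}\big)\big|\le|\delta M_r|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound is the triangle inequality. On the convex cone $\{(Y,N):|Y|\le N\}$, the derivatives of $Y(|Y|/N)^\gamma$ in $Y$ and $N$ are bounded by $2$ and $1$. This gives the second bound. The others follow from $N\delta u=\delta U-u'\delta N$ and $N\delta w=\delta V-w'\delta N$.

(ii) There is nothing to prove if $N=0$. Otherwise let $t:=N'/N$ and $\varepsilon:=1-\gamma\in(0,1]$. Then $N^\gamma\zeta'=Nt^\varepsilon u'$ and $U'=Ntu'$, so that
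\[
N^\gamma\delta\zeta-\delta U+\gamma u\,\delta N=N(\gamma+\varepsilon t-t^\varepsilon)u'+\gamma\,\delta N\,\delta u .
\]
The inequalities between the weighted harmonic, geometric and arithmetic means of $t$ and $1$ give
\[
0\le\gamma+\varepsilon t-t^\varepsilon\le\gamma+\varepsilon t-\frac t{\varepsilon+\gamma t}=\frac{\varepsilon\gamma(t-1)^2}{\varepsilon+\gamma t}\le(t-1)^2 .
\]
Since $N^2(t-1)^2=|\delta N|^2$, the claim follows from (i).

(iii) We can assume $x=1$ and $M_ry=Re^{i\alpha}$. The left-hand side is $|R^{2/r}-R||\sin\alpha|$. As $R^{2/r}$ lies between $1$ and $R^2$, this is at most the product of $|1-R|$ and $\max(1,R)|\sin\alpha|$. Both factors are bounded by $|1-Re^{i\alpha}|$.
\end{proof}

Now let $F=(f,g)$ be simple and let $\pi$ be as in Lemma~\ref{lem:rep}. We omit $F$ from the arguments of $\fa$ and set
\[
D:=\int\rho^2\,d\pi,\qquad E:=\int\sigma^2\,d\pi=2\re\fa(U,U),\qquad\cE:=D+\sqrt{DE}.
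\]
Then $\int\rho(\rho+\sigma)\,d\pi\le\cE$. The next lemma replaces the pointwise sector condition.

\begin{lemma}\label{lem:first}
Let $b\in\{|u|^2,u\overline w\}$ and $M\in\{Z,Y\}$. Then
\[
\Big|\int b\,\delta M\,\overline M\,d\pi\Big|+\Big|\int b\,\delta(|M|^2)\,d\pi\Big|\le C\kappa\cE .
\]
\end{lemma}

\begin{proof}
The function $b$ is invariant. It satisfies $|b|\le1$ and $N|\delta b|\le C(\rho+\sigma)$ by Lemma~\ref{lem:point}~(i). Hence $bM$ and $\bar bM$ are equivariant, with increments bounded by $C(\rho+\sigma)$. By \eqref{eq:sector} and \eqref{eq:energy}, both $\fa(M,bM)$ and $\fa(M,\bar bM)$ are $O(\kappa\cE)$. The first integral is $\fa(M,\bar bM)$. The second one is
\[
\fa(M,\bar bM)+\overline{\fa(M,bM)}-\int b\,|\delta M|^2\,d\pi .\qedhere
\]
\end{proof}

\subsection{The differential inequalities}

For $f,v\in\dom L_p$ and $g\in\dom L_q^*$ define
\begin{align*}
\cD(f)&:=\re\langle Lf,J_pf\rangle,\qquad\cD^*(g):=\re\langle L^*g,J_qg\rangle,\\
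\widetilde\cR(f,v)&:=\re\big(\langle Lf,\nabla_\zeta\widetilde Q(f,v)\rangle+\langle Lv,\nabla_\xi\widetilde Q(f,v)\rangle\big),\\
\cR_\varphi(f,g)&:=\re\big(e^{i\varphi}\langle Lf,\nabla_\zeta Q(f,g)\rangle+e^{-i\varphi}\langle L^*g,\nabla_\eta Q(f,g)\rangle\big).
\end{align*}

\begin{proposition}\label{prop:diff}
For such $f,v,g$ we have
\begin{equation}\label{eq:diff1}
|\langle Lf,J_pv\rangle|\le C_1\kappa\,\widetilde\cR(f,v)+C_2\kappa p\,\big(\cD(f)+\cD(v)\big).
\end{equation}
If $|\varphi|<\theta$, $c:=\cos\varphi-K|\sin\varphi|\in(0,1]$ and $m:=1+p|\sin\varphi|$, then
\begin{equation}\label{eq:diff2}
|\langle Lf,g\rangle|\le\frac{C_3}m\,\cR_\varphi(f,g)+\frac{C_4\kappa^2mp}c\,\big(\cD(f)+\cD^*(g)\big).
\end{equation}
\end{proposition}

\begin{proof}
By Remark~\ref{rem:limit} we can take simple functions and replace $L,L^*$ by $\fa,\fa^*$ in all expressions. For \eqref{eq:diff1} we put $g:=J_pv$, so that $v=\xi(F)$ and $Y=M_p\xi$. By \eqref{eq:Bregman} and \eqref{eq:SV},
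\begin{equation}\label{eq:D}
D\le2p\big(\cD(f)+\cD(v)\big),\qquad\text{respectively}\qquad D\le2p\big(\cD(f)+\cD^*(g)\big).
\end{equation}

\textbf{Step 1: The left-hand sides.} Let $W\in\{U,V\}$, so that $|W|\le N$. Lemma~\ref{lem:point}~(ii) and the identity $2N\delta N=\delta(N^2)+|\delta N|^2$ yield
\begin{equation}\label{eq:expand}
\fa(\zeta,N^\gamma W)=\fa(U,W)-\frac\gamma2\int\frac{u\overline W}N\,\delta\big(|Z|^2+|Y|^2\big)\,d\pi+O(\cE).
\end{equation}
Take $W=V$. The left-hand side is $\fa(f,g)$. By \eqref{eq:sector} and Lemma~\ref{lem:point}~(i) we have $|\fa(U,V)|\le\frac32\kappa\sqrt{DE}$, and Lemma~\ref{lem:first} controls the integral. Thus,
\begin{equation}\label{eq:upper}
|\fa(f,g)|\le C\kappa\cE .
\end{equation}

\textbf{Step 2: Proof of \eqref{eq:diff1}.} Since $B_p\ge0$, we have
\begin{equation}\label{eq:convex}
p\re\big(\delta\zeta\,\overline{J_p\zeta}\big)\ge\delta(|Z|^2),\qquad p\re\big(\delta\xi\,\overline{J_p\xi}\big)\ge\delta(|Y|^2).
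\end{equation}
We insert \eqref{eq:grad} into $\widetilde\cR$ and use \eqref{eq:expand} with $W=U$. The terms $\gamma\int|u|^2\delta(|Z|^2+|Y|^2)\,d\pi$ coming from \eqref{eq:expand} and \eqref{eq:convex} cancel. We are left with
\[
\widetilde\cR\ge E-C\cE\ge\tfrac12E-CD .
\]
Hence $\cE\le\frac32D+\frac12E\le\widetilde\cR+CD$, and \eqref{eq:diff1} follows from \eqref{eq:upper} and \eqref{eq:D}.

\textbf{Step 3: Proof of \eqref{eq:diff2}.} According to \eqref{eq:grad}, $\cR_\varphi$ is a sum of three terms. For the first one, \eqref{eq:expand}, \eqref{eq:sector} and Lemma~\ref{lem:first} give
\[
2\re\big(e^{i\varphi}\fa(\zeta,N^\gamma U)\big)\ge cE-C\kappa\cE .
\]
For the second one, we use \eqref{eq:convex}, Lemma~\ref{lem:point}~(iii) and then Lemma~\ref{lem:first}:
\begin{align*}
p\re\big(e^{i\varphi}\fa(\zeta,|u|^2J_p\zeta)\big)
&\ge\cos\varphi\int|u|^2\delta(|Z|^2)\,d\pi-p|\sin\varphi|\Big(\Big|\int|u|^2\delta Z\,\overline Z\,d\pi\Big|+D\Big)\\
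&\ge-C\kappa m\cE .
\end{align*}
The form $\fa^*$ also satisfies \eqref{eq:sector}. It is represented by the flipped measure, which has the same values of $D$ and $E$. As $q\le p$, the same argument yields
\[
q\re\big(e^{-i\varphi}\fa^*(\eta,|u|^2J_q\eta)\big)\ge-C\kappa m\cE .
\]
Altogether $\cR_\varphi\ge cE-A\cE$ with $A:=C\kappa m\ge1$. By Young's inequality, $cE\le2\cR_\varphi+3A^2D/c$, and therefore
\[
\cE\le D+\frac A{2c}D+\frac c{2A}E\le\frac1A\cR_\varphi+\frac{3A}cD .
\]
We conclude by \eqref{eq:upper} and \eqref{eq:D}.
\end{proof}

\subsection{The heat flow}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
By homogeneity we can assume $\|f\|_p=\|v\|_p=\|g\|_q=1$. Recall from \eqref{eq:Stein} that $T$ is analytic on $L^p$ and $T^*$ is analytic on $L^q$.

(i) Let $f_t:=T(t)f$ and $v_t:=T(t)v$. For $t>0$ we have
\[
\widetilde\cR(f_t,v_t)=-\frac d{dt}\int\widetilde Q(f_t,v_t)\,d\mu,\qquad p\cD(f_t)=-\frac d{dt}\|f_t\|_p^p,
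\]
and likewise for $v_t$. Moreover, $0\le\int\widetilde Q(f_t,v_t)\,d\mu\le2$. Integrating \eqref{eq:diff1} over compact subintervals of $(0,\infty)$ gives the bound $2(C_1+C_2)\kappa$.

(ii) Let $f_t:=T(te^{i\varphi})f$ and $g_t:=T(te^{i\varphi})^*g$. Then
\[
\cR_\varphi(f_t,g_t)=-\frac d{dt}\int Q(f_t,g_t)\,d\mu,\qquad 0\le\int Q(f_t,g_t)\,d\mu\le2 .
\]
Put $c_p:=\cos\varphi-\cot\theta_p\,|\sin\varphi|>0$. From \eqref{eq:LP} for $L_p$ and $L_q^*$ we get
\[
pc_p\cD(f_t)\le-\frac d{dt}\|f_t\|_p^p,\qquad qc_p\cD^*(g_t)\le-\frac d{dt}\|g_t\|_q^q .
\]
Integration of \eqref{eq:diff2} now gives
\[
\int_0^\infty\big|\big\langle LT(2te^{i\varphi})f,g\big\rangle\big|\,dt=\int_0^\infty|\langle Lf_t,g_t\rangle|\,dt\le2C_3+\frac{C_4\kappa^2mp}{c\,c_p}.
\]
For $\varphi=0$ we have $m=c=c_p=1$.
\end{proof}

\section{Bounded $H^\infty$-calculus and maximal regularity}

We use the criterion of Cowling--Doust--McIntosh--Yagi \cite[Thm.~4.6 \& Ex.~4.8]{CDMY} in the same way as \cite{CD17,CD19}. Let $-A$ generate a bounded analytic semigroup of angle larger than $\varphi>0$ on a reflexive space, and let $A$ be injective. If
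\[
\int_0^\infty\big|\big\langle Ae^{-te^{\pm i\varphi}A}f,g\big\rangle\big|\,dt\le C_\varphi\|f\|\|g\|
\]
holds for both signs, all $f$ in the space and all $g$ in its dual, then $A$ has a bounded $H^\infty$-calculus of angle $\pi/2-\varphi$.

\begin{proposition}\label{prop:calc}
The operator $L_p$ has a bounded $H^\infty$-calculus of angle $\pi/2-\min(\theta,\theta_p)$.
\end{proposition}

\begin{proof}
We have $L^p=\ker L_p\oplus\overline{\operatorname{ran}L_p}$, and $\psi(L_p)$ vanishes on the kernel when $\psi$ decays at $0$. By Theorem~\ref{thm:BE}~(ii), the criterion applies on the second summand for every $0<\varphi<\min(\theta,\theta_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angle}, part 2]
By part 1 we have $\min(\theta,\theta_p)\ge\alpha_p$, so Proposition~\ref{prop:calc} yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MR}, upper bound]
We follow the energy argument of \cite{EGH}. By density and closedness of $L_p$ we can assume $f\in C_c((0,\infty);\dom L_p^2)$. Then $h:=Lu$ is a classical solution of $\partial_th+Lh=Lf$ with $h(0)=0$. For $\tau>0$ let
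\[
I(t):=\int_0^\tau\|T(s)h(t)\|_p^p\,ds .
\]
Since $\partial_tT(s)h=\partial_sT(s)h+LT(s)f$, Theorem~\ref{thm:BE}~(i) gives
\begin{align*}
\frac{dI}{dt}&=\|T(\tau)h\|_p^p-\|h\|_p^p+p\re\int_0^\tau\big\langle LT(s)f,J_p(T(s)h)\big\rangle\,ds\\
&\le\|LT(\tau)u\|_p^p-\|h\|_p^p+\frac{Cp}{\sin\theta}\|f\|_p\|h\|_p^{p-1}.
\end{align*}
We integrate over $(0,t_0)$ and use $I(0)=0\le I(t_0)$. By bounded analyticity, $\|LT(\tau)\|_{p\to p}\to0$ as $\tau\to\infty$. Hence
\[
\int_0^{t_0}\|h\|_p^p\,dt\le\frac{Cp}{\sin\theta}\int_0^{t_0}\|f\|_p\|h\|_p^{p-1}\,dt .
\]
It remains to apply H\"older's inequality and to let $t_0\to\infty$.
\end{proof}

\section{Optimality}

\subsection{Maximal regularity}

For $K=0$ the following lower bound is due to Hyt\"onen, see the account in \cite{EGH}.

\begin{proof}[Proof of Theorem~\ref{thm:MR}, lower bound]
Let $L=\sqrt{-\Delta}+K\partial_x$ on $\R$. It has symbol $|\xi|+iK\xi$, and $T$ is the Poisson semigroup composed with a translation. So $T$ is sub-Markovian and Assumption~\ref{ass} holds. By translation invariance in time, $\mr_p(L)$ is the $L^p(\R^2)$-multiplier norm of
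\[
\frac{|\xi|+iK\xi}{|\xi|+i(K\xi+\tau)} .
\]
This norm is invariant under linear changes of variables and under complex conjugation. We replace $\tau$ by $\tau-K\xi$ and take the real part. In polar coordinates with angle $\alpha$, the result is
\[
\frac{\xi^2+K\xi\tau}{\xi^2+\tau^2}=\frac12+\frac{\sin(2\alpha+\theta)}{2\sin\theta}.
\]
Subtracting its rotation by $\pi/2$, we see that $\sin(2\alpha+\theta)/\sin\theta$ has norm at most $2\mr_p(L)$. The numerator is a rotation of $(\xi^2-\tau^2)/(\xi^2+\tau^2)$, whose norm is $p^*-1$ by \cite{GMS}.
\end{proof}

\subsection{The angle}

We work on the cylinder $\R\times\T$ with coordinates $(s,\alpha)$ and measure $e^{-s}\,ds\,d\alpha$. Our semigroups are convolution semigroups, and we describe them by the symbol $\Lambda$ in
\[
Le^{\sigma s+ik\alpha}=\Lambda(\sigma,k)\,e^{\sigma s+ik\alpha}\qquad(0<\re\sigma<1,\ k\in\mathbb Z).
\]
Multiplication by $e^{-s/r}$ is an isometry from $L^r$ onto the unweighted space. It turns $L_r$ into the Fourier multiplier with symbol $(\beta,k)\mapsto\Lambda(\frac1r+i\beta,k)$. This has two consequences.
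\begin{itemize}
\item The sector condition holds if and only if $|\im\Lambda|\le K\re\Lambda$ on $\{\re\sigma=\frac12\}$.
\item Every value $\Lambda(\frac1p+i\beta,k)$ lies in the spectrum of $L_p$, because truncated characters are approximate eigenfunctions.
\end{itemize}
Recall also that the spectrum of $L_p$ lies in the closed sector of angle $\pi/2-\theta_p$.

\begin{proof}[Proof of Theorem~\ref{thm:opt}~(i)]
The lower bound is Theorem~\ref{thm:angle}. For the upper bound let $p>2$ and put
\[
K_p:=\cot\vartheta_p=\tfrac12\sqrt{pq}\sqrt{\gamma^2+K^2}>K,\qquad\beta:=\frac\gamma{2K_p},\qquad\lambda:=\frac K{2K_p}\in\big(0,\tfrac12\big).
\]
Then
\begin{equation}\label{eq:param}
\beta^2+\lambda^2=\frac1{pq},\qquad\gamma\beta+K\lambda=\frac{2K_p}{pq}.
\end{equation}
Fix $t_0\in(\lambda,\frac12)$ and $\varepsilon:=\min(\frac12,\frac K4)$. For small $h>0$ define
\[
\chi(t):=(1-\varepsilon)t^2+\frac{2\varepsilon}{h^2}\big(1-e^{-iht}-iht\big)+i\Big(K+\frac{h\varepsilon t_0^2}3\Big)t
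\]
and
\[
\Lambda(\sigma,k):=\sigma(1-\sigma)+\chi(\lambda k).
\]
The first summand of $\Lambda$ is the symbol of $-\partial_s^2+\partial_s$, which is symmetric with respect to $e^{-s}ds$. The second one is the exponent of a L\'evy process on $\T$, namely a Brownian motion with drift and Poisson jumps. Hence $T$ is a Markov semigroup that leaves the measure invariant.

Let us check the sector condition. Since $\sigma(1-\sigma)\ge\frac14$ on $\{\re\sigma=\frac12\}$ and $\chi(-t)=\overline{\chi(t)}$, it suffices to show
\begin{equation}\label{eq:chi}
|\im\chi(t)|\le K\big(\tfrac14+\re\chi(t)\big)\qquad(t\ge0).
\end{equation}
We have $t^2/2\le\re\chi(t)\le t^2$. For $t\ge8$ and small $h$, the bound $|x-\sin x|\le x^2/2$ gives $|\im\chi(t)|\le2Kt+\varepsilon t^2\le Kt^2/2$, and \eqref{eq:chi} follows. Uniformly on $[0,8]$ we have, as $h\to0$,
\begin{equation}\label{eq:taylor}
\chi(t)=t^2+iKt+\frac{ih\varepsilon}3\,t(t_0^2-t^2)+O(h^2).
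\end{equation}
Therefore
\[
K\big(\tfrac14+\re\chi(t)\big)\mp\im\chi(t)=K\big(t\mp\tfrac12\big)^2\pm\frac{h\varepsilon}3\,t(t^2-t_0^2)+O(h^2).
\]
With the lower signs this is positive for small $h$. With the upper signs, the second term is bounded below by a positive multiple of $h$ in a fixed neighbourhood of $t=\frac12$, because $t_0<\frac12$. Outside this neighbourhood the first term dominates. This proves \eqref{eq:chi} for small $h$.

The spectrum of $L_p$ contains the point
\[
z:=\Lambda\big(\tfrac1p+i\beta,1\big)=\frac1{pq}+\beta^2+i\gamma\beta+\chi(\lambda).
\]
By \eqref{eq:param} we have $0<\re z\le2/(pq)$. Since $\lambda<t_0$, we obtain from \eqref{eq:taylor} and \eqref{eq:param} that $\im z>2K_p/(pq)$ for small $h$. Thus $\arg z>\pi/2-\vartheta_p$, and consequently $\theta_p(L)<\vartheta_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}~(ii)]
As $\Theta_p(\theta)<\vartheta_p<\theta$, the calculus is provided by Proposition~\ref{prop:calc}. Now let $\Theta_p(\theta)<\phi<\pi/2$ and choose a sub-Markovian example with $\theta_p(L)<\phi$. By \eqref{eq:LP} and Remark~\ref{rem:limit} there are $n$ and a simple function $f$ such that $z:=\fa(f,J_pf)$ lies outside the closed sector of angle $\pi/2-\phi$. We construct another example that has $z$ in its spectrum.

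Let $\pi$ be the measure from Lemma~\ref{lem:rep} for $F=f$ and $G=\{1\}$. Put $a:=\int|x|^p\,d\pi=\int|y|^p\,d\pi$. Let $\nu$ be the image of $\mathbf 1_{\{xy\ne0\}}|x|^p\,d\pi$ under $(x,y)\mapsto y/x$. We identify the cylinder with $\C\setminus\{0\}$ through $w=e^{s/p+i\alpha}$, so that its measure is $|w|^{-p}$ times a Haar measure. Define the bounded operator
\[
\widehat Lu(w):=a\,u(w)-\int u(w\omega)\,d\nu(\omega).
\]
Since $\int d\nu\le a$ and $\int|\omega|^p\,d\nu\le a$, the semigroup $e^{-t\widehat L}$ is positive and contractive on $L^\infty$ and $L^1$. For $\Phi(w)=e^{\sigma s+ik\alpha}$, extended by $\Phi(0)=0$, its symbol is
\[
\Lambda(\sigma,k)=a-\int\Phi\,d\nu=\int_{\{x\ne0\}}\delta\Phi\,\frac{|x|^p}{\Phi(x)}\,d\pi .
\]
If $\re\sigma=\frac12$, then $|x|^p/\Phi(x)=\overline{\Phi(x)}$, and the symbol equals $\fa(\Phi(f),\Phi(f))$. So $\widehat L$ satisfies the sector condition by \eqref{eq:sector}. If $(\sigma,k)=(\frac1p,1)$, then $\Phi(w)=w$ and the symbol equals $z$. Hence $z$ belongs to the spectrum of $\widehat L_p$.
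\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}~(iii)]
Take $\Lambda(\sigma,k):=\sigma(1-\sigma)+iK/4$. The semigroup is a symmetric Markov semigroup multiplied by $e^{-iKt/4}$, and Assumption~\ref{ass} holds. The spectrum of $L_p$ contains $\frac1{pq}+\frac{iK}4$. Thus $\cot\theta_p\ge Kpq/4\ge Kp^*/4$.
\end{proof}

\end{document}
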